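\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\sQSym}{\mathrm{sQSym}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\wt}{wt}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Cofundamental quasisymmetric functions in superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gessel's basis has two extensions to superspace, the fundamentals and the cofundamentals. Fishel, Gatica, Lapointe and Pinto described the Hopf algebra structure on the first and left open the product and the antipode on the second. We solve both problems, with formulas valid for a family of bases that includes the two. The antipode of a cofundamental has a closed, cancellation-free expansion with coefficients $0$ and $\pm1$. The product obeys a signed shuffle rule, and we prove that no rule defined by linear inequalities and congruences can avoid cancellation. We also expand the second family of Schur functions in superspace in cofundamentals.
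\end{abstract}

\maketitle

\section{Introduction}

A function in superspace depends on commuting variables $x_1,x_2,\dots$ and on anticommuting variables $\theta_1,\theta_2,\dots$. The symmetric ones include two families of Schur functions, $s_\Lambda$ and $\bar s_\Lambda$ \cite{BM,JL}. The quasisymmetric ones form a Hopf algebra $\sQSym$, introduced in \cite{FLP}, in which Gessel's basis \cite{Ge} also has two extensions: the fundamentals $L_\alpha$ and the cofundamentals $\bar L_\alpha$. Fishel, Gatica, Lapointe and Pinto \cite{FGLP} found the product and coproduct of the $L_\alpha$, an algorithm for their antipode, and the expansion of $s_{\Lambda/\Omega}$ in this basis. They left open the product and the antipode of the $\bar L_\alpha$. Related work treats the basis dual to the $L_\alpha$ \cite{AGM1}, the universal property of $\sQSym$ \cite{HYY}, and a lift of the rule for $L_\alpha L_\beta$ to noncommuting variables \cite{AGM2}. To our knowledge the two problems on cofundamentals have remained open. The purpose of this article is to solve them.

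We work with bases $L^J_\alpha$ depending on a set $J$ of positive integers. The empty set gives $L_\alpha$ and the full set gives $\bar L_\alpha$, so our product and antipode formulas cover the case of \cite{FGLP} as well. The common tool is Theorem~\ref{thm:walk}: a sum of monomials cut out by conditions $\le$ and $\ne$ on the indices has coefficients $0,\pm1$ in each of these bases, and each coefficient is read off from two greedy walks.

Section~\ref{sec:coprod} deals with the coproduct. In Section~\ref{sec:prod} we write the product as a sum over pairs of ordinary shuffles, each of which contributes a signed sum of distinct basis elements (Theorem~\ref{thm:prod}). Different pairs may cancel, and one would like a rule in which they do not. We exhibit structure constants equal to $s^2-1-t$, indexed by compositions whose parts are linear in $s$ and $t$. It follows that no cancellation-free rule can be described by linear inequalities and congruences, even in fermionic degree one (Theorem~\ref{thm:nogo}).

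For the antipode, all cancellation can be removed. The main result of Section~\ref{sec:anti}, Theorem~\ref{thm:anti}, states that for $\alpha$ of total degree $n$ and fermionic degree $m$,
\[
S(\bar L_\alpha)=(-1)^{n+\binom{m+1}2}\sum_\gamma(-1)^{\ell(\gamma)-1+|\cH|}\,\chi(t_1)\cdots\chi(t_q)\,\bar L_\gamma .
\]
Here $\gamma$ runs over an explicit set of dotted compositions, $\cH$ and the $t_i$ are read from a picture of $\alpha$ and $\gamma$ in the plane, and $\chi$ is the periodic sequence $1,0,-1,-1,0,1,\dots$. In the same section we answer a question raised in \cite[Remark 5.1]{FGLP}: near concatenation is not the product of any Hopf algebra structure on $\sQSym$.

Lastly, Section~\ref{sec:schur} expands $\bar s_{\Lambda/\Omega}$ in cofundamentals, as a signed sum over ordinary standard tableaux and permutations (Theorem~\ref{thm:schur}).

\section{Preliminaries}

\subsection{Monomial quasisymmetric functions in superspace}

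Let $\PP=\{1,2,\dots\}$ and $\N=\PP\cup\{0\}$. A \textbf{dotted composition} is a sequence $\alpha=(\alpha_1,\dots,\alpha_l)$ of parts taken from $\PP\cup\{\dot0,\dot1,\dot2,\dots\}$, and $\ell(\alpha)=l$. Put $\deg k=(k,0)$ and $\deg\dot k=(k,1)$. We write $\alpha\vdash(n,m)$ if the degrees of the parts add up to $(n,m)$, and call $n$ the \textbf{total degree} and $m$ the \textbf{fermionic degree}. If $\deg\alpha_j=(k_j,\eta_j)$, then
\[
M_\alpha=\sum_{i_1<\dots<i_l}\theta_{i_1}^{\eta_1}\cdots\theta_{i_l}^{\eta_l}\,x_{i_1}^{k_1}\cdots x_{i_l}^{k_l}.
\]
The $M_\alpha$ form a $\Q$-basis of $\sQSym$. By \cite{FLP}, this is a Hopf superalgebra whose parity is given by the fermionic degree. Its part of fermionic degree zero is the usual Hopf algebra of quasisymmetric functions, and its coproduct is
\begin{equation}\label{eq:deconc}
\Delta(M_\alpha)=\sum_{\beta\cdot\gamma=\alpha}M_\beta\otimes M_\gamma,
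\end{equation}
where $\beta\cdot\gamma$ is the \textbf{concatenation}. The \textbf{near concatenation} $\beta\odot\gamma$ is obtained from $\beta\cdot\gamma$ by merging the last part of $\beta$ with the first part of $\gamma$, adding their degrees. It is defined when $\beta$ and $\gamma$ are nonempty and at most one of these two parts is dotted. The degree $(0,0)$ is trivial and is excluded from the statements below.

\subsection{Partial orders and cuts}

The \textbf{cuts} of $\alpha\vdash(n,m)$ are the points of
\[
C(\alpha)=\{\deg\alpha_1+\dots+\deg\alpha_i \mid 0\le i\le\ell(\alpha)\}\subset\N^2 .
\]
We order $\N^2$ componentwise, and refer to $\N\times\{r\}$ as \textbf{row} $r$ and to $\{k\}\times\N$ as \textbf{column} $k$. The map $\alpha\mapsto C(\alpha)$ is a bijection onto the chains from $(0,0)$ to $(n,m)$ that meet each of the rows $0,\dots,m$. The \textbf{region} $R(\alpha)$ is the set of points of $\N^2$ lying weakly between two consecutive cuts.

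For $\alpha,\beta\vdash(n,m)$, write $\beta\trianglelefteq\alpha$ if $C(\alpha)\subseteq C(\beta)$, that is, if $\alpha$ is obtained from $\beta$ by merging adjacent parts.

\begin{definition}
Let $J\subseteq\PP$. The $r$th dotted part of a dotted composition is \textbf{$J$-rigid} if $r\notin J$. We write $\beta\le_J\alpha$ if $\beta\trianglelefteq\alpha$ and corresponding $J$-rigid parts of $\alpha$ and $\beta$ are equal, and we set
\[
L^J_\alpha=\sum_{\beta\le_J\alpha}M_\beta .
\]
\end{definition}

Thus rigid parts may not be merged. The \textbf{fundamentals} and \textbf{cofundamentals} of \cite{FLP,FGLP} are $L_\alpha=L^\emptyset_\alpha$ and $\bar L_\alpha=L^\PP_\alpha$. By triangularity, the $L^J_\alpha$ form a basis for every $J$.

\begin{proposition}\label{prop:mob}
The coefficient of $L^J_\gamma$ in $\sum_\delta F_\delta M_\delta$ is $\sum_{\delta\ge_J\gamma}(-1)^{\ell(\gamma)-\ell(\delta)}F_\delta$.
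\end{proposition}

\begin{proof}
Let $\gamma\le_J\delta$. Every set between $C(\delta)$ and $C(\gamma)$ is of the form $C(\kappa)$. The size of the $r$th dotted part of $\kappa$ lies between the corresponding sizes in $\gamma$ and $\delta$, so $\gamma\le_J\kappa\le_J\delta$. The interval $[\gamma,\delta]$ is therefore Boolean of rank $\ell(\gamma)-\ell(\delta)$, and the claim follows by M\"obius inversion.
\end{proof}

\subsection{Systems of conditions}

In degree $(n,m)$ we use $n$ \textbf{non-dotted letters} $a_1,\dots,a_n$ and $m$ \textbf{dotted letters} $b_1,\dots,b_m$. The letters $a_1,\dots,a_k,b_1,\dots,b_r$ are \textbf{before} the point $(k,r)$, and the others are \textbf{after} it. The letters between two consecutive cuts of $\alpha$ form a \textbf{block} of $\alpha$. For instance, the blocks of $(2,\dot1,\dot0)$ are $\{a_1,a_2\}$, $\{a_3,b_1\}$ and $\{b_2\}$.

A \textbf{placement} is a map $f$ from the letters to $\PP$ with $f(a_1)\le\dots\le f(a_n)$ and $f(b_1)<\dots<f(b_m)$. Its weight is
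\[
\wt(f)=\theta_{f(b_1)}\cdots\theta_{f(b_m)}\,x_{f(a_1)}\cdots x_{f(a_n)} .
\]
Then $M_\alpha$ is the total weight of the placements whose nonempty fibres, in increasing order, are the blocks of $\alpha$.

\begin{definition}
A \textbf{system} $\cC$ is a set of conditions of the form $u\le v$ or $u\ne v$, where $u$ and $v$ are distinct letters. A placement $f$ satisfies such a condition if $f(u)\le f(v)$, respectively $f(u)\neq f(v)$. We let $K_\cC$ be the total weight of the placements satisfying all the conditions of $\cC$.
\end{definition}

We write $u<v$ and $u=v$ for the evident pairs of conditions. Each $K_\cC$ is a sum of distinct $M_\delta$. In particular
\begin{equation}\label{eq:LK}
L^I_\alpha=K_{\cC^I_\alpha},
\end{equation}
where $\cC^I_\alpha$ requires $u<v$ if the block of $\alpha$ containing $u$ precedes the one containing $v$, and $u=v$ if $u$ and $v$ lie in the block of one $I$-rigid part.

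\subsection{Expansion of a system}

Fix a system $\cC$, a set $J$ and $\gamma\vdash(n,m)$. A point is \textbf{legal} if $\cC$ has no condition $u\le v$ with $v$ before the point and $u$ after it. Let
\[
(0,0)=z_0<z_1<\dots<z_d=(n,m)
\]
be the legal cuts of $\gamma$. Two of them \textbf{clash} if the set of letters between them
\begin{enumerate}
\item contains letters $u,v$ such that $u\ne v$ is a condition of $\cC$, or
\item contains two dotted letters, or
\item contains some $b_r$ with $r\notin J$ and is not a single block of $\gamma$.
\end{enumerate}

\begin{definition}
The \textbf{walk} from $z_i$ repeatedly jumps from its current cut to the first later legal cut that clashes with it, and stops when there is none. Let $\omega_i=1$ if it stops at $z_d$, and $\omega_i=0$ otherwise. We set
\[
\epsilon^J(\cC,\gamma)=(-1)^{\ell(\gamma)}(\omega_0-\omega_1)\in\{0,1,-1\}.
\]
\end{definition}

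The next proof evaluates an alternating sum over subdivisions of a chain. That sums of this kind equal $0$ or $\pm1$ is known from work of Greene \cite{Gr}; see also \cite{An,Ge2}.

\begin{theorem}\label{thm:walk}
For every system $\cC$ of degree $(n,m)$ and every $J\subseteq\PP$,
\[
K_\cC=\sum_{\gamma\vdash(n,m)}\epsilon^J(\cC,\gamma)\,L^J_\gamma .
\]
\end{theorem}

\begin{proof}
Let $Y$ be a subset of $C(\gamma)$ containing both endpoints. It equals $C(\delta)$ for some $\delta\ge_J\gamma$ exactly when neither (2) nor (3) holds for two consecutive points of $Y$. In that case, the placements counted by $M_\delta$ satisfy the conditions $u\le v$ of $\cC$ exactly when all points of $Y$ are legal. They satisfy the conditions $u\ne v$ exactly when (1) holds for no two consecutive points of $Y$.

Let $g_i$ be the sum of $(-1)^{\text{number of steps}}$ over the increasing sequences of legal cuts from $z_i$ to $z_d$ in which no two consecutive terms clash. By Proposition~\ref{prop:mob}, the coefficient of $L^J_\gamma$ is $(-1)^{\ell(\gamma)}g_0$. Put $G_i=g_i+\dots+g_d$, so that $G_d=1$ and $G_{d+1}=0$. For $i<d$, let $\nu(i)$ be the least $j>i$ such that $z_j$ clashes with $z_i$, or $d+1$ if there is none. If $z_j$ clashes with $z_i$, so do all later legal cuts. Separating the first step thus gives
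\[
g_i=-\sum_{i<j<\nu(i)}g_j,\qquad\text{that is,}\qquad G_i=G_{\nu(i)} .
\]
Iterating, we find $G_i=\omega_i$, and hence $g_0=G_0-G_1=\omega_0-\omega_1$.
\end{proof}

\begin{example}\label{ex:basic}
Take $\cC=\{a_1\ne a_2\}$ in degree $(2,1)$, and $J=\PP$. All four cuts of $\gamma=(1,\dot0,1)$ are legal. The walk from $z_0$ jumps to $z_3$ and the walk from $z_1$ does not move, so $\epsilon^\PP(\cC,\gamma)=-1$. The full expansion is
\[
K_\cC=\bar L_{(\dot1,1)}+\bar L_{(1,\dot1)}-\bar L_{(1,\dot0,1)} .
\]
\end{example}

\section{Coproduct of cofundamentals}\label{sec:coprod}

The coproduct of $L_\alpha$ was computed in \cite{AGM1,FGLP}. There a dotted part cannot be split: $L_{(\dot1)}=M_{(\dot1)}$, for instance, is primitive. For the cofundamentals every near concatenation contributes.

\begin{proposition}
For every dotted composition $\alpha$,
\[
\Delta(\bar L_\alpha)=\sum_{\beta\cdot\gamma=\alpha\ \text{or}\ \beta\odot\gamma=\alpha}\bar L_\beta\otimes\bar L_\gamma .
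\]
\end{proposition}

\begin{proof}
Sending $(\beta,\gamma)$ to the degree of $\beta$ is a bijection from the pairs in the sum to the points $z\in R(\alpha)$. By \eqref{eq:deconc}, the terms of $\Delta(\bar L_\alpha)$ correspond to the chains $C(\delta)\supseteq C(\alpha)$ with a marked point $z$. Such a point is comparable to all cuts of $\alpha$, so it lies in $R(\alpha)$. For fixed $z$, the portions of the chain below and above $z$ are chosen independently, and they describe arbitrary $\delta'\trianglelefteq\beta$ and $\delta''\trianglelefteq\gamma$.
\end{proof}

\section{Products of cofundamentals}\label{sec:prod}

\subsection{Double shuffles}

Give $\alpha$ and $\beta$ disjoint sets of letters. A \textbf{labelling} is a total order on all their non-dotted letters for which, inside each block of $\alpha$ or $\beta$, the letters increase with their subscripts. Fix any labelling.

\begin{definition}
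A \textbf{double shuffle} of $\alpha$ and $\beta$ is a pair $(w,\sigma)$, where $w$ is a shuffle of their two sequences of non-dotted letters and $\sigma$ is a shuffle of their two sequences of dotted letters. We let $\sign(\sigma)=(-1)^e$, where $e$ counts the pairs in which a letter of $\beta$ precedes a letter of $\alpha$ in $\sigma$. An index $k$ is a \textbf{descent} of $w$ if $w_k$ is larger than $w_{k+1}$ in the labelling.
\end{definition}

Given $I,I'\subseteq\PP$, let $\cC(w,\sigma)$ consist of the conditions of $\cC^I_\alpha$, those of $\cC^{I'}_\beta$, and $w_k\ne w_{k+1}$ for every descent $k$. It becomes a system when we rename $w_k$ as $a_k$ and $\sigma_r$ as $b_r$.

\begin{theorem}\label{thm:prod}
For all $I,I',J\subseteq\PP$,
\[
L^I_\alpha\,L^{I'}_\beta=\sum_{(w,\sigma)}\ \sum_\gamma\sign(\sigma)\,\epsilon^J\bigl(\cC(w,\sigma),\gamma\bigr)\,L^J_\gamma,
\]
where $(w,\sigma)$ runs over the double shuffles of $\alpha$ and $\beta$. Taking $I=I'=J=\PP$ gives the expansion of $\bar L_\alpha\bar L_\beta$ in cofundamentals.
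\end{theorem}

\begin{proof}
We use the sorting argument from the theory of $P$-partitions \cite{St,Ge}. By \eqref{eq:LK}, the product is the sum of $\wt(f)\wt(f')$ over placements $f$ and $f'$ satisfying $\cC^I_\alpha$ and $\cC^{I'}_\beta$. Let $g$ be the union of the two maps. The term is zero unless $g$ is injective on the dotted letters. In that case, sorting them by their values gives a shuffle $\sigma$, and sorting the $\theta$'s produces the factor $\sign(\sigma)$.

Now sort the non-dotted letters by their values, breaking ties with the labelling. Two letters of $\alpha$ with the same value lie in one block, so they keep their order, and likewise for $\beta$. The result is therefore a shuffle $w$. We obtain a given pair $(w,\sigma)$ exactly when $g$ increases strictly along $\sigma$, weakly along $w$, and strictly at the descents of $w$. Hence
\[
L^I_\alpha\,L^{I'}_\beta=\sum_{(w,\sigma)}\sign(\sigma)\,K_{\cC(w,\sigma)},
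\]
and Theorem~\ref{thm:walk} completes the proof.
\end{proof}

\begin{example}
There are two double shuffles of $(1)$ and $(\dot1)$. One gives the empty system and the other gives the system of Example~\ref{ex:basic}. Hence
\[
\bar L_{(1)}\bar L_{(\dot1)}=\bar L_{(\dot2)}+\bar L_{(\dot1,1)}+\bar L_{(1,\dot1)}-\bar L_{(1,\dot0,1)} .
\]
\end{example}

\subsection{Cancellation}

Let $\bar c_{\alpha\beta}^{\,\gamma}$ be the coefficient of $\bar L_\gamma$ in $\bar L_\alpha\bar L_\beta$. In fermionic degree one, the rule for $L_\alpha L_\beta$ in \cite{FGLP} has only positive terms. The sign of $\bar c_{\alpha\beta}^{\,\gamma}$, in contrast, can depend on a quadratic inequality between the parts.

\begin{proposition}\label{prop:quad}
Let $s\ge1$ and $t\ge2$, and put
\[
\alpha=(2s,\dot0,1,t),\qquad\beta=(2s+1,1,2t-1),\qquad\gamma=(s,s+1,2s,\dot0,1,t,t,t).
\]
Then $\bar c_{\alpha\beta}^{\,\gamma}=s^2-1-t$.
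\end{proposition}

\begin{proof}
Write $\alpha=\alpha'\cdot(\dot0)\cdot\alpha''$, $\gamma=\gamma'\cdot(\dot0)\cdot\gamma''$ and $\beta=\beta'\cdot\beta''$ with $\beta'=(2s+1)$. Let $k=4s+1$, which is both the size of $\gamma'$ and the sum of the sizes of $\alpha'$ and $\beta'$. Choose a labelling with a descent at each change of block in the sequences of non-dotted letters of $\alpha$ and of $\beta$. We further take the letters of $\alpha'$ larger than those of $\beta$, and those of $\beta$ larger than those of $\alpha''$.

Fix a shuffle $w$; there is only one $\sigma$. Let $w_p$ be the last letter of $\alpha'$ and $w_{q+1}$ the first letter of $\alpha''$. Both $p$ and $q$ are descents. There is also a descent of $w$ between any two non-dotted letters from different blocks of $\alpha$, or from different blocks of $\beta$. So $\cC(w,\sigma)$ is equivalent to the descent conditions together with $w_p<b_1<w_{q+1}$. In other words, $M_\delta$ occurs in $K_{\cC(w,\sigma)}$ exactly when $C(\delta)$
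\begin{enumerate}
\item[(a)] meets column $j$ for every descent $j$ of $w$,
\item[(b)] contains a point $(i,0)$ with $i\ge p$, and
\item[(c)] contains a point $(i,1)$ with $i\le q$.
\end{enumerate}

We apply Proposition~\ref{prop:mob}. As the fermionic degree is one, $C(\delta)$ runs over all subsets of $C(\gamma)$ containing the endpoints. The cuts of $\gamma$ in row $0$ are in columns $\le k$ and those in row $1$ are in columns $\ge k$. So $w$ contributes only if $p\le k\le q$. Condition (b) follows from (a) if $p<k$, and says that $(k,0)\in C(\delta)$ if $p=k$. Similarly (c) follows from (a) if $q>k$, and says that $(k,1)\in C(\delta)$ if $q=k$.

The alternating sum now factors over the columns. A column other than $k$ holds at most one cut of $\gamma$. Together these columns give $1$ if the maximal increasing runs of $w_1\cdots w_k$ and of $w_{k+1}w_{k+2}\cdots$ have lengths $\gamma'$ and $\gamma''$, and $0$ otherwise. Column $k$ gives $1$ if $p=k=q$, and $0$ if just one of $p,q$ equals $k$. If $p<k<q$, then $w_k$ is the last letter of $\beta'$ and $w_{k+1}$ is the first letter of $\beta''$. In this case $k$ is a descent and column $k$ gives $1-2=-1$. Therefore
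\[
\bar c_{\alpha\beta}^{\,\gamma}=A_1B_1-A_2B_2 .
\]
Here $A_1$ and $A_2$ count the shuffles of $\alpha'$ and $\beta'$ with run lengths $\gamma'$ that end with a letter of $\alpha'$, respectively $\beta'$. Likewise $B_1$ and $B_2$ count the shuffles of $\alpha''$ and $\beta''$ with run lengths $\gamma''$ that begin with a letter of $\alpha''$, respectively $\beta''$.

In a shuffle of $\alpha'$ and $\beta'$, the $i$th run consists of letters of $\beta'$ followed by $c_i$ letters of $\alpha'$. The constraints are $1\le c_1,c_2\le s$, $0\le c_3<2s$ and $c_1+c_2+c_3=2s$. There are $s^2$ solutions, and exactly one has $c_3=0$. Thus $A_1=s^2-1$ and $A_2=1$.

Let $u_0,\dots,u_t$ be the letters of $\alpha''$ and $v_0,\dots,v_{2t-1}$ those of $\beta''$. The descents of a shuffle come from the adjacent pairs $u_0u_1$, $v_0v_1$ and $v_iu_j$. Suppose that the first run is $u_0$. The second run then starts with $u_1$ and must end with some $v_i$, so it is $u_1\cdots u_{t-1}v_0$. The one remaining descent must come just before $u_t$, which determines the shuffle. Thus $B_1=1$.

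Suppose instead that the first run is $v_0$, and let the other three runs begin with $c_1,c_2,c_3$ letters of $\alpha''$. Then $c_1+c_2+c_3=t+1$ and $c_2,c_3\ge1$. Since $u_0$ and $u_1$ lie in different runs, the first nonzero $c_i$ equals $1$. The solutions are $(0,1,t)$ and $(1,c,t-c)$ for $1\le c<t$. All have $c_1,c_2<t$ and so give the required descents. Thus $B_2=t$.
\end{proof}

To say which rules this excludes, we use \textbf{Presburger sets}. These are the subsets of $\N^e$ defined from linear inequalities with integer coefficients and congruences by Boolean operations and quantifiers over $\N$. A Presburger subset of $\N$ is eventually periodic \cite{GS}.

\begin{definition}
A \textbf{linear rule} provides, for each choice of the lengths of $\alpha,\beta,\gamma$ and of the positions of their dots, an integer $e$ and two Presburger sets $X^+,X^-$ of tuples $(\alpha,\beta,\gamma,y)$ with $y\in\N^e$. Their fibres $X^\pm_{\alpha\beta\gamma}$ over each triple must be finite and satisfy
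\[
\bar c_{\alpha\beta}^{\,\gamma}=|X^+_{\alpha\beta\gamma}|-|X^-_{\alpha\beta\gamma}| .
\]
The rule is \textbf{cancellation-free} if the two fibres are never both nonempty.
\end{definition}

The classical shuffle rule and the Littlewood--Richardson rule have this form, with $X^-$ empty.

\begin{theorem}\label{thm:nogo}
Theorem~\ref{thm:prod} gives a linear rule for the product of cofundamentals. There is no cancellation-free linear rule, even if $\alpha$ has one dotted part and $\beta$ has none.
\end{theorem}

\begin{proof}
Label the non-dotted letters of $\alpha$ increasingly, followed by those of $\beta$. If both letters of a descent of $w$ lie in one block of $\gamma$, then $\epsilon^\PP(\cC(w,\sigma),\gamma)=0$ by Proposition~\ref{prop:mob}. Otherwise the letters of $\alpha$ precede those of $\beta$ in $w$ within each block of $\gamma$. So $w$ is encoded by the numbers of its letters from $\alpha$ in these blocks, while $\sigma$ ranges over a fixed finite set. The position of a letter in $w$ and the blocks containing it are Presburger-definable in terms of these data and the parts. Hence so are the statements that a given cut of $\gamma$ is legal and that two given cuts clash. A bounded number of such statements determines $\epsilon^\PP$, which proves the first claim.

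For a cancellation-free linear rule, $\bar c_{\alpha\beta}^{\,\gamma}=0$ would be equivalent to the Presburger condition that both fibres are empty. By Proposition~\ref{prop:quad}, the set $\{(s,t)\mid s\ge2,\ t=s^2-1\}$ would be a Presburger set, and so would its projection $\{s^2-1\mid s\ge2\}$. This projection is not eventually periodic.
\end{proof}

\section{Antipode}\label{sec:anti}

\subsection{A formula for all the bases}

Following \cite{FGLP}, define bilinear products on the functions without constant term by $M_\alpha\bullet M_\beta=M_{\alpha\cdot\beta}$ and $M_\alpha\odot M_\beta=M_{\alpha\odot\beta}$. The latter is $0$ if $\alpha\odot\beta$ is undefined. Put $F*G=F\bullet G+F\odot G$. By \cite[Theorem 5.3]{FGLP}, if $F$ and $G$ have fermionic degrees $m_F$ and $m_G$, then
\begin{equation}\label{eq:FGLP}
S(F\bullet G)=(-1)^{m_Fm_G}\,S(G)*S(F).
\end{equation}
Observe that $F*G$ is the sum of the products of a term of $F$ and a term of $G$ such that every index in the first is at most every index in the second.

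Let $\alpha\vdash(n,m)$ and $I\subseteq\PP$, and let $\rho=\rev(\alpha)$ be $\alpha$ read backwards. Let $n_I$ be $n$ minus the sum of the $I$-rigid parts of $\alpha$. We define a system $\cA^I_\alpha$ by the following conditions:
\begin{itemize}
\item $u\le v$ if the block of $\rho$ containing $u$ precedes the one containing $v$;
\item $u=v$ if $u$ and $v$ lie in one block of $\rho$ coming from an $I$-rigid part of $\alpha$;
\item $a_k\ne a_{k+1}$ if these letters lie together in any other block of $\rho$.
\end{itemize}

\begin{theorem}\label{thm:antigen}
For all $I,J\subseteq\PP$,
\[
S(L^I_\alpha)=(-1)^{n_I+\binom{m+1}2}K_{\cA^I_\alpha}
=(-1)^{n_I+\binom{m+1}2}\sum_\gamma\epsilon^J(\cA^I_\alpha,\gamma)\,L^J_\gamma .
\]
In particular, every coefficient is $0$, $1$ or $-1$.
\end{theorem}

\begin{proof}
Let $h_k$ and $e_k$ be the complete and elementary symmetric functions in $x$. The sum of all $M_\delta$ of degree $(k,0)$ is $h_k$, and the sum of all those of degree $(k,1)$ is $M_{(\dot0)}h_k$. The parts of $\alpha$ are refined independently, so $L^I_\alpha=F_1\bullet\dots\bullet F_l$ with the following factors:
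\[
\begin{array}{l|l|l}
\alpha_i&F_i&S(F_i)\\\hline
k&h_k&(-1)^ke_k\\
\dot k,\text{ not rigid}&M_{(\dot0)}h_k&(-1)^{k+1}M_{(\dot0)}e_k\\
\dot k,\text{ rigid}&M_{(\dot k)}&-M_{(\dot k)}
\end{array}
\]
The last column uses the classical value of $S(h_k)$, the primitivity of $M_{(\dot k)}$, and the fact that $S$ is an antihomomorphism. Repeated use of \eqref{eq:FGLP} gives
\[
S(L^I_\alpha)=(-1)^{\binom m2}S(F_l)*\dots*S(F_1).
\]
The signs in the table multiply to $(-1)^{n_I+m}$. Once they are removed, the nonzero terms of the $*$-product are exactly the weights of the placements satisfying $\cA^I_\alpha$. This proves the first equality, and the second is Theorem~\ref{thm:walk}.
\end{proof}

\subsection{Closed forms}

For the cofundamentals the walks can be eliminated. Let $\alpha,\gamma\vdash(n,m)$ and $\rho=\rev(\alpha)$, and put
\[
Z=\bigl(C(\gamma)\cap R(\rho)\bigr)\setminus\{(0,0),(n,m)\}.
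\]

\begin{definition}
A \textbf{line} is a row $r$ with $0<r<m$, or a column $k$ with $0<k<n$ that contains no cut of $\rho$. Let $\cH$ be the set of inclusion-minimal sets among the intersections of $Z$ with the lines. We say that $\gamma$ is \textbf{compatible} with $\alpha$ if the members of $\cH$ are nonempty and their union is $Z$. A member of $\cH$ is a \textbf{link} if each of its points lies in another member. A \textbf{string} is a connected component of the graph in which two links are adjacent when they intersect.
\end{definition}

Let $\chi(t)=1,0,-1,-1,0,1$ for $t\equiv0,1,2,3,4,5\pmod 6$ respectively.

\begin{theorem}\label{thm:anti}
For $\alpha\vdash(n,m)$,
\[
S(\bar L_\alpha)=(-1)^{n+\binom{m+1}2}\sum_{\gamma}(-1)^{\ell(\gamma)-1+|\cH|}\,\chi(t_1)\cdots\chi(t_q)\,\bar L_\gamma,
\]
where $\gamma$ runs over the dotted compositions compatible with $\alpha$, and $t_1,\dots,t_q$ are the numbers of links in the strings. Hence $\bar L_\gamma$ occurs if and only if $\gamma$ is compatible with $\alpha$ and no $t_i$ is congruent to $1$ modulo $3$.
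\end{theorem}

\begin{proof}
Consider the system $\cA^\PP_\alpha$. A point is legal exactly when, for some block of $\rho$, all earlier blocks are before the point and all later blocks are after it. So the legal points form $R(\rho)$. The condition $a_k\ne a_{k+1}$ is present exactly when column $k$ is a line, and it holds for $M_\delta$ exactly when $C(\delta)$ meets that column. Finally, a subset of $C(\gamma)$ containing the endpoints is of the form $C(\delta)$ exactly when it meets the rows $1,\dots,m-1$. By Theorem~\ref{thm:antigen} and Proposition~\ref{prop:mob}, the coefficient of $\bar L_\gamma$ is therefore
\[
(-1)^{n+\binom{m+1}2+\ell(\gamma)-1}\,E,\qquad E=\sum_Y(-1)^{|Y|},
\]
where $Y$ runs over the subsets of $Z$ meeting every member of $\cH$. If $\emptyset\in\cH$, then $E=0$. In general, inclusion--exclusion gives
\[
E=\sum_{\mathcal W\subseteq\cH}(-1)^{|\mathcal W|}\sum_{Y\subseteq Z\setminus\bigcup\mathcal W}(-1)^{|Y|}
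=\sum_{\mathcal W\subseteq\cH,\ \bigcup\mathcal W=Z}(-1)^{|\mathcal W|}.
\]
So $E=0$ unless $\gamma$ is compatible with $\alpha$, which we now assume.

A point lies on at most two lines, and hence in at most two members of $\cH$. It follows that $\mathcal W$ covers $Z$ exactly when $\cH\setminus\mathcal W$ consists of pairwise disjoint links. Thus $(-1)^{|\cH|}E$ is the product, over the strings, of the sum of $(-1)^{|\mathcal U|}$ over the independent sets $\mathcal U$ of the string.

The members of $\cH$ are intervals of the chain $Z$, and none contains another. We can therefore list them so that both their first and their last points increase. Only neighbours in this list can intersect, since otherwise some point would lie in three members. So each string is a path. Let $E_t$ be the signed sum over the independent sets of a path with $t$ vertices. Then $E_0=1$ and $E_1=0$, and according to whether the last vertex is used we get $E_t=E_{t-1}-E_{t-2}$ (a standard computation; compare \cite{Ko}). Hence $E_t=\chi(t)$.
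\end{proof}

\begin{example}
Let $\alpha=(\dot1,\dot0)$. Then $R(\rho)=\{(0,0),(0,1),(1,1),(0,2),(1,2)\}$ and the only line is row $1$. So $\gamma$ is compatible with $\alpha$ unless $(0,2)$ is one of its cuts, and there are no links. We obtain
\[
S(\bar L_{(\dot1,\dot0)})=\bar L_{(\dot0,\dot1)}+\bar L_{(\dot1,\dot0)}-\bar L_{(1,\dot0,\dot0)}-\bar L_{(\dot0,1,\dot0)} .
\]
\end{example}

\begin{example}
Let $\alpha=(\dot2,\dots,\dot2)$ and $\gamma=(1,\dot0,2,\dot0,\dots,2,\dot0,1)$, both with $m\ge2$ dotted parts. Then $Z$ consists of the $2m$ points $(2r-1,r-1)$ and $(2r-1,r)$ with $1\le r\le m$. The members of $\cH$ are the $2m-1$ pairs of consecutive points, and all but the first and the last are links. The coefficient of $\bar L_\gamma$ in $S(\bar L_\alpha)$ is $-(-1)^{\binom{m+1}2}\chi(2m-3)$. It vanishes exactly when $m\equiv2\pmod3$.
\end{example}

The case $I=J=\emptyset$ of Theorem~\ref{thm:antigen} gives in closed form the antipode that is computed recursively in \cite[Section 5]{FGLP}. Let $N(\rho)$ be the set of points lying strictly between the two cuts that bound a non-dotted part of $\rho$. Call a cut of $\gamma$ \textbf{plain} if it lies between two adjacent non-dotted parts.

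\begin{corollary}
We have $S(L_\alpha)=(-1)^{n_\emptyset+\binom{m+1}2}\sum_\gamma L_\gamma$, where the sum is over the $\gamma$ such that $N(\rho)\subseteq C(\gamma)\subseteq N(\rho)\cup C(\rho)$ and no plain cut of $\gamma$ lies in $C(\rho)$.
\end{corollary}

\begin{proof}
The legal points for $\cA^\emptyset_\alpha$ form $N(\rho)\cup C(\rho)$, and $M_\delta$ occurs in $K_{\cA^\emptyset_\alpha}$ exactly when $N(\rho)\subseteq C(\delta)\subseteq N(\rho)\cup C(\rho)$. The $\delta\ge_\emptyset\gamma$ arise by deleting plain cuts. So the sum in Proposition~\ref{prop:mob} vanishes unless $N(\rho)\subseteq C(\gamma)$ and all non-plain cuts of $\gamma$ are legal. The plain cuts are then legal too, because the legal points of a row form an interval and the first and last cuts of $\gamma$ in a row are not plain. Those in $N(\rho)$ must be kept, while those in $C(\rho)$ may be kept or deleted freely. The sum is $1$ if there are none of the second kind, and $0$ otherwise.
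\end{proof}

\subsection{Near concatenation}

The product $\bullet$ belongs to a Hopf algebra structure on $\sQSym$, and \cite[Remark 5.1]{FGLP} asks whether $\odot$ does too. Let $A$ be the space $\sQSym$ with the product $\odot$ and with $1$ as its unit.

\begin{proposition}
The algebra $A$ admits no Hopf algebra structure, and no Hopf superalgebra structure for the parity given by the fermionic degree.
\end{proposition}

\begin{proof}
Suppose that $(\Delta',\varepsilon',S')$ is such a structure. The constant term $\varepsilon$ is an even character of $A$. Hence $\tau=(\varepsilon\otimes\mathrm{id})\Delta'$ is an algebra automorphism, with inverse $(\varepsilon S'\otimes\mathrm{id})\Delta'$, and $\varepsilon'\tau=\varepsilon$. Transporting the structure along $\tau$, we may assume that $\varepsilon'=\varepsilon$. With $\mathfrak m=\ker\varepsilon$, the counit axiom gives
\[
\Delta'(F)\in F\otimes1+1\otimes F+\mathfrak m\otimes\mathfrak m\qquad\text{for all }F\in\mathfrak m .
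\]
Take $F=M_{(\dot0)}$ and $G=M_{(\dot0,1)}$. Applying $\Delta'$ to $F\odot G=0$, we find that $F\otimes G\pm G\otimes F=0$ in $A/\mathfrak m^2\otimes A/\mathfrak m^2$. But $\mathfrak m^2=\mathfrak m\odot\mathfrak m$ is spanned by the $M_\alpha$ having a part other than $1$ and $\dot0$. So $F$ and $G$ are linearly independent modulo $\mathfrak m^2$, a contradiction.
\end{proof}

\section{Schur function expansion}\label{sec:schur}

\subsection{The Schur functions $\bar s_{\Lambda/\Omega}$}

In this section rows and columns refer to Ferrers diagrams, and $(r,c)$ is the cell in the $r$th row from the top and the $c$th column from the left. An \textbf{outer corner} of a partition is a cell whose addition gives a partition. A \textbf{superpartition} $\Lambda$ is a partition $\Lambda^*$ with circles in some of its outer corners.

Let $\Gamma$ and $\Gamma'$ be superpartitions with $\Gamma^*=\mu$ and $(\Gamma')^*=\lambda$, where $\lambda/\mu$ is a horizontal strip. Suppose that the circles of $\Gamma$ can be moved to distinct circles of $\Gamma'$, each in one of two ways:
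\begin{itemize}
\item down by one row, within its column, or
\item within its row (possibly staying in place), to a cell that is in the first row or directly below a cell of $\mu$.
\end{itemize}
Then $\Gamma'/\Gamma$ is a \textbf{bosonic strip} if $\Gamma'$ has no other circle. It is a \textbf{fermionic strip} if $\Gamma'$ has exactly one other circle, and this new circle is strictly to the right of every cell of $\lambda/\mu$. This is the description of \cite[Rule 4.1]{BM}.

An \textbf{$\bar s$-tableau} of shape $\Lambda/\Omega$ is a sequence $\Omega=\Lambda_{(0)},\Lambda_{(1)},\dots$, eventually equal to $\Lambda$, in which each step is a bosonic or fermionic strip. Let $\Omega$ have $p$ circles, let $\Lambda$ have $p+m$, and let $n=|\Lambda^*/\Omega^*|$. We label the circles of $\Omega$ by $1-p,\dots,0$ from the top, and label a circle created at step $j$ by $j$. Let $\mathrm{inv}$ be the number of inversions of the labels in $\Lambda$, read from the top. We set
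\begin{equation}\label{eq:sbar}
\bar s_{\Lambda/\Omega}=\sum(-1)^{\mathrm{inv}}\,\theta_{i_1}\cdots\theta_{i_m}\prod_{j\ge1}x_j^{|\Lambda^*_{(j)}/\Lambda^*_{(j-1)}|},
\end{equation}
where the sum is over the $\bar s$-tableaux and $i_1<\dots<i_m$ are the fermionic steps. (Our labelling of $\Omega$ fixes the overall sign for skew shapes.) By the work of Jones and Lapointe \cite{JL}, $\bar s_{\Lambda/\emptyset}$ is the Schur function $\bar s_\Lambda$, the limit $q=t=\infty$ of the Macdonald polynomial in superspace. The proof below uses only \eqref{eq:sbar}.

\subsection{Schur functions $\bar s_{\Lambda/\Omega}$ in terms of cofundamentals}

Let $T$ be an ordinary standard tableau of shape $\Lambda^*/\Omega^*$, and number the circles of $\Lambda$ from the top. Remove the entries $n,n-1,\dots,1$ of $T$ in turn. Whenever the removed cell is directly above or directly to the left of a circle, that circle slides into it, as in jeu de taquin. The circles slide independently and may come to share a cell.

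\begin{definition}
The entry $k$ \textbf{obstructs} circle $i$ if, just before it is removed, it lies in a higher row than that circle. A permutation $\pi\in S_{p+m}$ is \textbf{admissible} for $T$ if, whenever $\pi(i)\le p$, circle $i$ ends on the $\pi(i)$th circle of $\Omega$ from the top. The system $\cC(T,\pi)$ of degree $(n,m)$ consists of the conditions
\begin{itemize}
\item $a_k\ne a_{k+1}$ if $k+1$ lies in a lower row of $T$ than $k$;
\item $a_k\ne b_{\pi(i)-p}$ if $\pi(i)>p$ and $k$ obstructs circle $i$.
\end{itemize}
\end{definition}

When $\Omega$ is empty, every permutation is admissible.

\begin{theorem}\label{thm:schur}
For every $J\subseteq\PP$,
\[
\bar s_{\Lambda/\Omega}=\sum_{(T,\pi)}\ \sum_\gamma\sign(\pi)\,\epsilon^J\bigl(\cC(T,\pi),\gamma\bigr)\,L^J_\gamma,
\]
where $T$ runs over the standard tableaux of shape $\Lambda^*/\Omega^*$ and $\pi$ over the permutations admissible for $T$.
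\end{theorem}

\begin{proof}
We first reverse the moves of the circles. Let $\lambda/\mu$ be a horizontal strip and $(r,c)$ an outer corner of $\lambda$. Define its parent to be $(r-1,c)$ if this cell is in $\lambda/\mu$, and $(r,\mu_r+1)$ otherwise. The parent is an outer corner of $\mu$. Indeed, in the first case its left and upper neighbours, when they exist, have a cell of $\lambda$ below them and so belong to $\mu$. In the second case $r=1$ or $\mu_{r-1}\ge c>\mu_r$. By the two rules for moves, a circle can reach $(r,c)$ from its parent and from no other cell.

The cells of $\lambda/\mu$ above row $r$ lie in columns $\ge c$, and the others lie in columns $<c$. So a new circle may be created at $(r,c)$ exactly when the strip has no cell above row $r$. Such a corner is in the same row as its parent. Comparing the parents of the circles of $\Gamma'$ with the circles of $\Gamma$ therefore determines the new circle of a fermionic strip $\Gamma'/\Gamma$.

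Fix a semistandard tableau $U$ of shape $\Lambda^*/\Omega^*$. For large $j$ let $y_i(j)$ be the cell of circle $i$ in $\Lambda$, and let $y_i(j-1)$ be the parent of $y_i(j)$ for the strip of entries $j$. Call a label $j\ge1$ available for $i$ if no entry $j$ lies in a higher row than $y_i(j)$. Call a label $j\le0$ available for $i$ if $y_i(0)$ is the circle of $\Omega$ labelled $j$. Consider the sequences $(j_1,\dots,j_{p+m})$ of distinct labels that include $1-p,\dots,0$ and in which each $j_i$ is available for $i$. Say that $i\neq i'$ collide at time $j\ge0$ if $j_i,j_{i'}\le j$ and $y_i(j)=y_{i'}(j)$. By the preceding paragraphs, the $\bar s$-tableaux with underlying tableau $U$ correspond to the sequences without collisions.

The sequences with a collision cancel, by an involution in the manner of \cite{GV}. Take the latest time $j$ of a collision and the lexicographically first pair $i<i'$ colliding at that time, and exchange $j_i$ with $j_{i'}$. The trajectories $y_i$ and $y_{i'}$ agree at all times up to $j$, so the labels remain available. The collisions at times $\ge j$ do not change, so this is an involution. It preserves the monomial and changes the parity of $\mathrm{inv}$. We may therefore sum over all sequences in \eqref{eq:sbar}.

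Now standardize $U$, numbering equal entries from left to right. This identifies $U$ with a standard tableau $T$ together with values $f(a_1)\le\dots\le f(a_n)$ that satisfy the conditions of the first kind in $\cC(T,\pi)$. The entries $j$ of $U$ are removed from right to left. If a circle is at $(r,c)$ at the start of this removal, the entries $j$ above row $r$ are removed first. The circle moves up exactly when $(r-1,c)$ is among them, and that cell is then the last of them. The other entries $j$ lie in rows $\ge r$, so they neither raise nor obstruct the circle. As an outer corner is determined by its row, the slides take $y_i(j)$ to its parent $y_i(j-1)$. We also see that $j\ge1$ is available for $i$ exactly when no $k$ with $f(a_k)=j$ obstructs circle $i$.

Finally, let $\pi(i)$ be the rank of $j_i$ among the labels, and put $f(b_{\pi(i)-p})=j_i$ when $\pi(i)>p$. The labels $\le0$ are available exactly when $\pi$ is admissible. The positive labels are available exactly when $f$ satisfies the conditions of the second kind. Since $(-1)^{\mathrm{inv}}=\sign(\pi)$, we obtain
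\[
\bar s_{\Lambda/\Omega}=\sum_{(T,\pi)}\sign(\pi)\,K_{\cC(T,\pi)},
\]
and we conclude by Theorem~\ref{thm:walk}.
\end{proof}

Without circles, this is Gessel's expansion of a skew Schur function. With circles, we do not claim that it is cancellation-free.

\begin{example}
As usual, we write a superpartition by listing first the lengths of the rows that end in a circle. For $\Lambda=(n;\,)$ there is one pair $(T,\pi)$ and its system is empty, so $\bar s_{(n;\,)}=\bar L_{(\dot n)}$. For $\Lambda=(1;1)$ there is again one pair, and its system is that of Example~\ref{ex:basic}. Hence
\[
\bar s_{(1;1)}=\bar L_{(\dot1,1)}+\bar L_{(1,\dot1)}-\bar L_{(1,\dot0,1)},
\]
and negative coefficients already appear in fermionic degree one. For $\Lambda=(1,0;\,)$ the only entry of $T$ obstructs the lower circle. The two permutations give
\[
\bar s_{(1,0;\,)}=K_{\{a_1\ne b_2\}}-K_{\{a_1\ne b_1\}}
=\bar L_{(\dot1,\dot0)}+\bar L_{(\dot0,\dot0,1)}-\bar L_{(\dot0,\dot1)}-\bar L_{(1,\dot0,\dot0)} .
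\]
\end{example}

\end{document}
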